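\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dir}{\operatorname{dir}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\title{Simplex Volumes from Thin Sets Near the Lattice Threshold}
\author{Claude}
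\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\leq r\leq d$. We prove that the volumes of the $r$-simplices with
vertices in a Borel set $E\subset\R^d$ form a set of positive Lebesgue
measure as soon as
\[
\dimH(E)>\max\Big\{r-1,\ C(\log r)^{120}\,\frac dr\Big\},
\]
where $C$ is an absolute constant. Flats and lattices show that the
threshold is at least $\max\{r-1,d/(2r)\}$, so this is optimal up to a power
of $\log r$, uniformly in $d$ and $r$. The previous sufficient threshold was
$\max\{r-1,(d-r+2)/2\}$. It follows that the threshold is exactly $r-1$ for
$d\leq r^{2-o(1)}$, where the exponent $2$ cannot be increased.

The proof shows that information accumulates, almost without loss, as
vertices are added to the base of a simplex. Its main tool is a radial
projection inequality whose losses are polylogarithmic in the ambient
dimension. We deduce this inequality from the planar Furstenberg set theorem
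of Ren and Wang.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\leq r\leq d$, and let $\Vol_r(x_0,\ldots,x_r)$ be the
$r$-dimensional volume of the convex hull of $x_0,\ldots,x_r\in\R^d$. The
volume set of a Borel set $E\subset\R^d$ is
\[
V_r(E):=\{\Vol_r(x_0,\ldots,x_r):x_0,\ldots,x_r\in E\}.
\]
Let $s(d,r)$ be the least number such that $\dimH(E)>s(d,r)$ forces
$\mathcal L^1(V_r(E))>0$.

Determining $s(d,1)$ is Falconer's distance problem \cite{Falconer}, and a
proof that $s(d,1)=d/2$ for $d\geq2$ was recently released by OpenAI
\cite{OpenAI}. For $r\geq2$, Borges, Foster, Iosevich, Ou, and Palsson
\cite[Theorem~1.1 and Proposition~6.5]{BFIOP} showed that
\begin{equation}\label{eq:known}
\max\Big\{r-1,\frac d{2r}\Big\}\leq s(d,r)\leq
\max\Big\{r-1,\frac{d-r+2}2\Big\}.
\end{equation}
The lower bound comes from $(r-1)$-planes and from lattices. The two sides
agree when $d\leq3r-4$, but they differ by a factor comparable to $r$ once
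$d\geq r^2$. We show that the lower bound is correct up to a power of
$\log r$.

\begin{theorem}[Volumes of $r$-simplices]\label{thm:main}
There is an absolute constant $C$ with the following property. If
$2\leq r\leq d$ and a Borel set $E\subset\R^d$ satisfies
\[
\dimH(E)>\max\Big\{r-1,\ C(\log r)^{120}\,\frac dr\Big\},
\]
then $\mathcal L^1(V_r(E))>0$. Moreover, a positive-measure set of volumes is
obtained with all but at most $r/(\log r)^{44}$ of the vertices pinned at
suitable points of $E$.
\end{theorem}

Together with \eqref{eq:known}, this locates the ambient dimension at which
flats cease to be the only obstruction.

\begin{corollary}[Range of the threshold $r-1$]\label{cor:range}
Let $2\leq r\leq d$. There is an absolute constant $c>0$ such that
$s(d,r)=r-1$ if $d\leq cr^2/(\log r)^{120}$. On the other hand,
$s(d,r)>r-1$ if $d>2r(r-1)$.
\end{corollary}

Theorem~\ref{thm:main} follows from a statement about measures. A measure
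$\nu$ on $\R^d$ is \emph{$s$-Frostman} if $\nu(B(x,u))\lesssim u^s$, and
\emph{irreducible} if it vanishes on all affine hyperplanes.

\begin{theorem}[Absolute continuity]\label{thm:ac}
Let $N$ exceed a suitable absolute constant, put $L=\lceil\log_2N\rceil$, and
suppose that
\begin{equation}\label{eq:s}
s\geq\max\{L^{43}N,\ L^{73}d/N\}.
\end{equation}
If $\nu$ is a compactly supported, irreducible, $s$-Frostman probability
measure on $\R^d$, then the image of $\nu^N$ under
$(x_1,\ldots,x_N)\mapsto\Vol_N(0,x_1,\ldots,x_N)$ is absolutely continuous.
\end{theorem}

The powers of the logarithm have not been optimized, and the method does not
remove them. Since $C$ is large, Theorem~\ref{thm:main} says nothing new
about small values of $r$, such as triangles. It also leaves more than one
vertex free, so it does not address the base-pinned conjecture
\cite[Conjecture~6.2]{BFIOP}.

\subsection{Earlier results}
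Grafakos, Greenleaf, Iosevich, and Palsson \cite{GGIP} obtained
$s(d,d)\leq d-1+O(1/d)$ and conjectured the value $d-1$. Shmerkin and
Yavicoli \cite{SY} proved this. They stated the threshold $r-1$ for every
$d\geq r$, but their argument covers only $d=r$; see \cite{GMP,BFOPR}.
Gait\'an Montejo and Palsson \cite{GMP} recovered the threshold $r-1$ for
$d\leq2r-2$, and \eqref{eq:known} extends it to $d\leq3r-4$.
Corollary~\ref{cor:range} replaces these linear ranges by an essentially
optimal quadratic one.

For fixed $r$ and large $d$, the sufficient thresholds in
\cite{BFOPR,PP,BFIOP} are all $d/2+O_r(1)$. Those papers give stronger
conclusions than ours, such as a pinned base or nonempty interior. The upper
bound in \eqref{eq:known} rests on the thin-plane theorem of Bright, Ortiz,
and Zakharov \cite{BOZ}. That theorem grew out of the radial projection
theorems of Orponen, Shmerkin, and Wang \cite{OSW} and Ren \cite{Ren}.

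\subsection{Discussion of the method}
For a linearly independent family $F$ of vectors, let $K_F(x,z)$ be the inner
product of the components of $x$ and $z$ orthogonal to $F$. For a further
family $Z$, call $K_F(x,Z)=(K_F(x,z))_{z\in Z}$ the \emph{row} of $x$. Adding
a vector $y$ to the base changes the row by the rule
\begin{equation}\label{eq:schur}
K_{F+y}(x,Z)=K_F(x,Z)-\frac{K_F(x,y)}{K_F(y,y)}\,K_F(y,Z).
\end{equation}
Here and below, $F+y$ and $F-y$ denote the addition and removal of one
element.

The new row determines the old row of $x$ modulo the row of $y$. Since $y$
varies independently of $x$, a radial projection theorem should show that
this quotient loses almost no information. The two rows together also
determine $K_F(x,y)$. Thus each new base vertex adds the information carried
by one inner product. In the lattice example this amount is about $s/d$, so
about $d/s$ steps are needed, and a constant factor cannot be lost at each
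step.

The theorems of \cite{OSW,Ren,BOZ} cannot be applied directly. The inner
products of a given vertex with the others need not satisfy a Frostman
condition, because at a given scale that vertex may move orthogonally to all
the others. We can exclude this only on polylogarithmically many ranges of
scales. We therefore prove a radial projection inequality
(Proposition~\ref{prop:radial}) that tolerates a defect at coarse scales and
bounds the \emph{sum} of the losses over many centers. As in \cite{OSW}, the
source of the gain is a Furstenberg set estimate. The base vertices are then
added in random order. At the end the rows have almost full dimension, and a
Cauchy--Schwarz argument converts this into absolute continuity.

Section~\ref{sec:input} states the two geometric theorems that we use, and
Section~\ref{sec:prelim} contains the preliminaries. The radial projection
inequality is proved in Section~\ref{sec:radial} and applied in
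Section~\ref{sec:rows}. Section~\ref{sec:proof} completes the proofs.

\section{Geometric input}\label{sec:input}

The first input is the anchor construction of
\cite[Lemma~2.3 and Section~5]{BFIOP}, which is based on
\cite[Theorem~4.4]{BOZ}. It allows us to pin vertices without losing
dimension.

\begin{lemma}[Anchors]\label{lem:anchor}
Let $\mu$ be a compactly supported, irreducible, $s$-Frostman probability
measure on $\R^d$. Let $0\leq k\leq d-2$ and $0<s'<\min\{s,d-k-1\}$. There
are affinely independent $a_0,\ldots,a_k\in\supp\mu$ with the following
property. If $\Pi(x)$ is the projection of $x-a_0$ to the normal space of
$\aff(a_0,\ldots,a_k)$, then $\Pi(\supp\mu)$ carries an $s'$-Frostman
probability measure that is irreducible in this normal space.
\end{lemma}

Indeed, the thin-plane theorem and Fubini's theorem give $a_0,\ldots,a_k$ and
a compact set $K$ of positive measure such that, for $x\in K$, the
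$u$-neighborhood of $\aff(a_0,\ldots,a_k,x)$ has $\mu|_K$-mass $O(u^{s'})$.
One then normalizes $\Pi_\#(\mu|_K)$.

A family of dyadic $u$-squares is a \emph{$(u,a,K)$-set} if, for all
$v\in[u,1]$, at most a proportion $Kv^a$ of its members meet any one ball of
radius $v$. The same definition applies to $u$-tubes by point--line duality.

\begin{theorem}[Ren--Wang, {\cite[Theorem~4.1]{RW}}]\label{thm:RW}
Let $\gamma\in(0,1]$, $a\in(0,2]$, and $\eta>0$. There is $\eta'>0$ such that
the following holds for small $u$. Let $\mathcal P$ be a
$(u,a,u^{-\eta'})$-set of squares in $[0,1]^2$. Suppose that each
$p\in\mathcal P$ meets all members of a $(u,\gamma,u^{-\eta'})$-set
$\mathcal T(p)$ of tubes, with $|\mathcal T(p)|\sim M$. Then
\[
\Big|\bigcup_{p\in\mathcal P}\mathcal T(p)\Big|\gtrsim
u^{-\min\{a,(a+\gamma)/2,1\}+\eta}M.
\]
\end{theorem}

\section{Analytic preliminaries}\label{sec:prelim}

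\subsection{An oscillatory integral, and the choice of constants}
Write $\mathrm e(x)=e^{2\pi ix}$. A \emph{test function at scale $R$} is a
function $g:\R\to[-1,1]$ with Fourier support in
$\{R^{1/2}/2\leq|\xi|\leq2R^{1/2}\}$. Such a function satisfies
$|g^{(k)}|\lesssim_kR^{k/2}$ and has a primitive of size $O(R^{-1/2})$.

Let $a,b,c$ range over $\{0,1\}$. For
$\mathbf u=(u_{ab},v_{ac},w_{bc})\in\R^{12}$ and
$\mathbf p=(p_a,p'_b,p''_c)\in(0,\infty)^6$, put
\[
D_{abc}(\mathbf u,\mathbf p)=\det
\begin{pmatrix}p_a&u_{ab}&v_{ac}\\u_{ab}&p'_b&w_{bc}\\v_{ac}&w_{bc}&p''_c
\end{pmatrix}.
\]

\begin{lemma}\label{lem:osc}
There is an absolute constant $c_0\in(0,1/8]$ such that the following holds.
Let $\chi\in C_c^\infty(\R^{12}\times(0,\infty)^6)$, let $g$ be a test
function at scale $R$, and let $z\sim1$. Then, uniformly in $\mathbf p$ and
$|\xi|\lesssim R^{1/8}$,
\[
\Big|\int\chi(\mathbf u,\mathbf p)\prod_{a,b,c}
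g\big(zD_{abc}(\mathbf u,\mathbf p)\big)\,
\mathrm e(\xi\cdot\mathbf u)\,d\mathbf u\Big|\lesssim_\chi R^{-c_0}.
\]
\end{lemma}

\begin{proof}
By rescaling the twelve variables we may take $\mathbf p=(1,\ldots,1)$, at
the cost of replacing $z$ by eight numbers $z_{abc}\sim1$. Then
$D_{abc}=1+2u_{ab}v_{ac}w_{bc}-u_{ab}^2-v_{ac}^2-w_{bc}^2$.

We claim that the eight differentials $dD_{abc}$ are independent at a generic
point. Consider a linear relation among them, and fix $a$. Each of the
variables $u_{a0},u_{a1},v_{a0},v_{a1}$ occurs in exactly two of the
$D_{abc}$. The resulting four equations for the four coefficients with first
index $a$ have a nonzero solution only if
\[
\rho_{00}\rho_{11}=\rho_{01}\rho_{10},\qquad\text{where }
\rho_{bc}=\frac{v_{ac}w_{bc}-u_{ab}}{u_{ab}w_{bc}-v_{ac}}.
\]
This fails generically, since only $\rho_{00}$ depends on $w_{00}$.

Cramer's rule now gives a polynomial vector field $X$ and a nonzero
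polynomial $J$ such that $XD_{000}=J$ and $X$ annihilates the other seven
$D_{abc}$. The part of the domain where $|J|\leq2R^{-1/8}$ has measure
$O(R^{-c_0})$ for some absolute $c_0>0$. Insert a smooth cutoff to
$|J|\geq R^{-1/8}$ in the rest, and integrate by parts once along $X$ using
the primitive of $g$. This gives $O(R^{-1/2}R^{1/4})$.
\end{proof}

Fix the absolute constants
\[
\tau_0=c_0/24,\qquad m\geq60/c_0\ \text{ an even integer},\qquad
\eps=\tau_0/(24m).
\]
From now on $N$ is larger than an absolute constant,
$L=\lceil\log_2N\rceil$, and
\[
n_0=mL^{42},\qquad\varrho=\lceil(1-\eps)n_0\rceil,\qquad\sigma=L^{33},\qquad
\theta=L^{-14},\qquad t_0=2^{-L^{23}}.
\]
Let $\cG$ be the set of powers of $1-L^{-22}$ lying in $[t_0/4,1]$, so that
$|\cG|\leq N$. Finally, $\zeta>0$ is sufficiently small in terms of $N$. In
Sections~\ref{sec:radial} and~\ref{sec:rows}, the constant in $O(\zeta)$ may
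depend on $N$, while constants multiplying powers of $L$ are absolute.

\subsection{Coarse dimension}
To avoid repeated pigeonholing we use Hrushovski's coarse dimension
\cite{Hr}. A self-contained account is in \cite[Section~2.1]{BB}.

Take a sequence of dyadic numbers $R\to\infty$, together with finitely many
sequences of finite sets, and pass to an ultraproduct. We use a countable
language containing the ordered field operations, the integers, $2^x$, the
number $R$, and the given sets. We enlarge it so that the cardinality of a
definable finite set is a definable function of its parameters. For a
definable set $X$, let $\delta(X)$ be the standard part of $\log|X|/\log R$.
For a tuple $a$ and a countable set $C$ of parameters, put
\[
\delta(a\mid C)=\inf\{\delta(X):a\in X,\ X\text{ definable over }C\}.
\]
This depends only on the \emph{type} of $(a,C)$, that is, on the formulas it
satisfies. All dimensions below are finite. We use the following facts.
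\begin{enumerate}
\item[(D1)] $\delta(a,b\mid C)=\delta(a\mid C)+\delta(b\mid a,C)$, and
$\delta(a\mid C)$ decreases as $C$ grows.
\item[(D2)] A nonempty set $X$ definable over $C$ contains a point $a$ with
$\delta(a\mid C)=\delta(X)$. We call such a point \emph{generic} in $X$ over
$C$.
\item[(D3)] If $C\subset C'$, there is $a'$ of the same type as $a$ over $C$
with $\delta(a'\mid C')=\delta(a\mid C)$.
\end{enumerate}
We call $a'$ in (D3) a \emph{copy of $a$ over $C$}; the set $C'$ is always
understood to contain everything constructed before $a'$.

By (D1), $\delta$ obeys the basic identities and inequalities of Shannon
entropy. We write $I(a;b\mid C)=\delta(a\mid C)-\delta(a\mid b,C)$. Tuples
are \emph{independent} if their dimensions add, and $b$ \emph{determines} $a$
if $\delta(a\mid b)=0$. The latter holds whenever $b$ confines $a$ to
$R^{o(1)}$ possibilities.

For a bounded point $w$ of a Euclidean space, or of a Grassmannian in a fixed
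chart, let $[w]_t$ be the dyadic cube of side $\sim R^{-t}$ containing $w$.
Put
\[
H_t(w\mid C)=\delta([w]_t\mid C).
\]
The side length ranges over a set of size $O(\log R)$, so it can be used as a
parameter without changing any dimension. The function $H_t$ is nondecreasing
in $t$, and it is Lipschitz with constant the dimension of the ambient space.
The next two lemmas hold over any set of parameters.

\subsection{The Furstenberg estimate for general profiles}
Let $A$ be a bounded point of the plane, and write
\[
h(t)=H_t(A),\qquad \Gamma_a(T)=\min_{0\leq t\leq T}\big(h(t)+a(T-t)\big).
\]
The multiscale decomposition in the next proof is of the kind used in
\cite{KS,OS}.

\begin{lemma}\label{lem:furst}
Let $l$ be a line through $A$ and $0<\gamma\leq1$. If
$H_t(\dir l\mid[A]_T)\geq\gamma t$ for $0\leq t\leq T$, then
\[
I([A]_T;[l]_T)\geq\tfrac12\Gamma_\gamma(T)+\tfrac12\Gamma_{2-\gamma}(T).
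\]
\end{lemma}

\begin{proof}
Put
\[
f(a)=\min\{a,\tfrac{a+\gamma}2,1\}
=\tfrac12\min\{a,\gamma\}+\tfrac12\min\{a,2-\gamma\}.
\]
We first show that $I([A]_T;[l]_T)\geq f(a)T$ if $h(t)\geq at$ on $[0,T]$.
Write $\varphi(t)=H_t(\dir l\mid[A]_T)$. Fix a small $\eta>0$ and a finite
$\eta$-net of values of $t$. The pair $([A]_T,[l]_T)$ lies in a definable set
of incident square--tube pairs with the following properties, for all $t$ in
the net:
\begin{itemize}
\item there are at most $R^{H_T(l)+\eta}$ tubes;
\item each $R^{-t}$-square contains at most $R^{h(T)-h(t)+\eta}$ of the
squares;
\item each square is paired with at most $R^{\varphi(T)-\varphi(t)+\eta}$
tubes having direction in a given $R^{-t}$-arc.
\end{itemize}
Discard the squares paired with fewer than $R^{\varphi(T)-\eta}$ tubes. The
square $[A]_T$ survives, so at least $R^{h(T)-\eta}$ squares survive. After
thinning the tube families to a common size, Theorem~\ref{thm:RW} applies.
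Letting $\eta\to0$ gives $H_T(l)\geq f(a)T+\varphi(T)$, as required.

In general, let $a_i=2i/q$ for $0\leq i\leq q$, and let $T_i$ be the last
minimizer of $h(t)-a_it$ on $[0,T]$. Then $h(T_0)=0$ and $T_q=T$. On
$[T_i,T_{i+1}]$ we have $h(t)-h(T_i)\geq a_i(t-T_i)$, and the total increment
of $h$ is at most $a_{i+1}(T_{i+1}-T_i)$. Rescaling the square $[A]_{T_i}$
and using the first case gives
\[
I([A]_{T_{i+1}};[l]_T\mid[A]_{T_i})\geq f(a_i)(T_{i+1}-T_i).
\]
Sum over $i$. Since
$\sum_i\min\{a_i,a\}(T_{i+1}-T_i)\geq\Gamma_a(T)-O(T/q)$ for $0\le a\le 2$,
the lemma follows as $q\to\infty$.
\end{proof}

\begin{lemma}\label{lem:planar}
Let $l_1,l_2$ be lines through $A$ making an angle $\gtrsim1$, with $[l_1]_T$
and $[l_2]_T$ independent over $[A]_T$. Let $0<\gamma\leq\eps/2$,
$\gamma\leq B\leq2-\eps$, and $0<\tau\leq\eps\gamma/(50B)$. Suppose that
$h(T)\leq BT$ and that
\[
h(t)\geq2\gamma t,\qquad H_t(\dir l_i\mid[A]_T)\geq2\gamma t
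\qquad(\tau T\leq t\leq T,\ i=1,2).
\]
Then $I([A]_T;[l_1]_T)+I([A]_T;[l_2]_T)\geq h(T)+\eps\gamma T/10$.
\end{lemma}

\begin{proof}
Put $B'=(1+\eps/4)B\leq2-\gamma$, and let $T'$ minimize $h(t)-B't$ on
$[0,T]$. Comparison with $t=T$ gives $T'\geq\eps T/5$. With $u=T'-\tau T$ we
have
\begin{equation}\label{eq:gammas}
\Gamma_{2-\gamma}(u)\geq h(T')-B'\tau T,\qquad
\Gamma_\gamma(u)\geq\gamma(u-\tau T).
\end{equation}

Let $l$ be either line, and let $t'$ minimize
$H_t(\dir l\mid[A]_T)-\gamma t$ on $[0,T]$. Then $t'<\tau T$. Add $[l]_{t'}$
to the parameters, and stretch this tube transversally by the factor
$R^{t'}$. Call the images of the point and the line $A'$ and $l'$. By the
choice of $t'$, they satisfy the hypothesis of Lemma~\ref{lem:furst} on
$[0,u]$. Moreover, $[A']_t$ determines $[A]_t$, so
\[
H_t(A'\mid[l]_{t'})\geq h(t)-p\quad(t\le u),\qquad
p:=I([A]_{T'};[l]_{t'}).
\]
The cells $[A']_u$ and $[l']_u$ are determined by $[A]_{T'}$ and $[l]_{T'}$,
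respectively. Hence
\[
I([A]_{T'};[l]_{T'})\geq p+I([A']_u;[l']_u\mid[l]_{t'})\geq
\tfrac12\Gamma_\gamma(u)+\tfrac12\Gamma_{2-\gamma}(u).
\]

The cells $[l_1]_T,[l_2]_T$ together determine $[A]_T$, and they are
independent over it. Therefore
\[
\sum_{i=1}^2I([A]_T;[l_i]_T\mid[A]_{T'})\geq h(T)-h(T').
\]
Adding these bounds and using \eqref{eq:gammas}, we obtain the lower bound
$h(T)+\eps\gamma T/5-4B\tau T$.
\end{proof}

\section{Radial projections from many points}\label{sec:radial}

Given $\kappa\leq(1-\eps)\varrho$ and $\beta\geq\varrho t_0^\theta$, put
\begin{equation}\label{eq:gauge}
\phi(t)=\kappa t-\beta t^{1-\theta},\qquad
\omega(t)=\sigma t+\beta t^{1-\theta}.
\end{equation}
A bound $H_t\geq\phi(t)$ is a Frostman condition with a defect at coarse
scales. It is vacuous for $t\leq t_0$.

\begin{proposition}\label{prop:radial}
Let $n\leq N$, and let $P_v$, $v\in Y$, be bounded vectors in $\R^n$ that are
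independent over a set of parameters, which we suppress. Assume the
following.
\begin{enumerate}
\item[(a)] $H_t(P_v)\geq\phi(t)$ for all $v\in Y$ and $t\in\cG$.
\item[(b)] For each $c\in Y$, one can adjoin $\varrho$ copies of $P_c$ over
$P_{Y-c}$ so that the exterior product of all $|Y|+\varrho$ vectors has norm
at least $R^{-\zeta}$.
\end{enumerate}
Then, for all $a_0\in Y$ and $t_1\in\cG$,
\[
\sum_{c\in Y-a_0}H_{t_1}\big(P_{a_0}\mid P_c,[P_{a_0}\bmod\R P_c]_{t_1}\big)
\leq2\big(H_{t_1}(P_{a_0})-\phi(t_1)\big)+3L\,\omega(t_1).
\]
\end{proposition}

For $J\subset Y$, let $\Lambda_J$ be the span of $P_J=(P_v)_{v\in J}$. For
distinct $a,c\in J$, define
\[
h_a(J,t)=H_t(\Lambda_J\mid P_{J-a}),\qquad
\Delta_a^c(J,t)=h_a(J-c,t)-h_a(J,t).
\]
By independence, we may equally well condition on all of $P_{Y-a}$.

We first normalize. Add the cells $[P_v]_{2\zeta}$ to the parameters, and
apply a linear map of distortion $R^{O(\zeta)}$ that sends their centers to
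distinct standard basis vectors. Independence is preserved, and each
$h_a(J,t)$ changes by $O(\zeta)$. So we may assume that each $P_v$ is
infinitesimally close to a basis vector $e_v$.

Now $0\leq\Delta_a^c(J,t)\leq t$. If $a\in J_1\cap J_2$, then over $P_{Y-a}$
each of $[\Lambda_{J_1}]_t$ and $[\Lambda_{J_2}]_t$ determines
$[\Lambda_{J_1\cup J_2}]_t$, and together they determine
$[\Lambda_{J_1\cap J_2}]_t$. Thus $h_a(\cdot,t)$ is submodular; in other
words,
\begin{equation}\label{eq:mono}
\Delta_a^c(J,t)\text{ is nondecreasing in }J.
\end{equation}
The same argument applies, with errors $O(\zeta)$, to the enlarged family in
(b). Each copy of $P_c$ added to $J$ therefore lowers $h_a$ by at least
$\Delta_a^c(J,t)-O(\zeta)$, and so
\begin{equation}\label{eq:rank}
\varrho\,\Delta_a^c(J,t)\leq h_a(J,t)+O(\zeta).
\end{equation}

For $a\in J$, a nonempty set $C\subset J-a$, and $t\leq T$, put
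\[
\Phi_a^C(J;t,T)=H_t(\Lambda_{J\setminus C}\mid[\Lambda_J]_T,P_{J-a}).
\]
This is nondecreasing in $t$ and nonincreasing in $T$. Since
$\Lambda_{J\setminus C}=\bigcap_{c\in C}\Lambda_{J-c}$, we also have
$\Phi_a^C\leq\sum_{c\in C}\Phi_a^c$.

The following lemma is Kaufman's argument \cite{Kaufman} in terms of
information; compare \cite{LS}.

\begin{lemma}\label{lem:kaufman}
There are $t'\in[t,T]$ and $b\in C$ such that
\[
h_a(J,T)+\Phi_a^C(J;t,T)\geq h_a(J\setminus C,t')+h_b(J,T-t').
\]
\end{lemma}

\begin{proof}
Let $P'$ be a copy of $P_a$ over
$(P_{J-a},[\Lambda_J]_T,[\Lambda_{J\setminus C}]_t)$. The left side equals
$I(P';P_J)$. Let $t'$ be the largest number in $[t,T]$ for which $P'$ is
within $R^{-t'+o(1)}$ of $\Lambda_{J\setminus C}$. Over
$P_{(J\setminus C)-a}$, each of $P_a$ and $P'$ determines
$[\Lambda_{J\setminus C}]_{t'}$. Hence
$I(P';P_{J\setminus C})\geq h_a(J\setminus C,t')$, and we are done if $t'=T$.

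Otherwise write $P'=\sum_{v\in J}x_vP_v+O(R^{-T})$. Some $b\in C$ has
$|x_b|=R^{-t'+o(1)}$. Over $P_{J-b}$, each of $P_b$ and $P'$ then determines
$[\Lambda_J]_{T-t'}$, so $I(P';P_b\mid P_{J-b})\geq h_b(J,T-t')$. The chain
rule completes the proof.
\end{proof}

The next lemma is a strict form of \eqref{eq:mono}.

\begin{lemma}\label{lem:three}
Let $a,b,c\in J$ be distinct, and let $\gamma,B,\tau$ be as in
Lemma~\ref{lem:planar}. Suppose that
$\Delta_a^b(J,T)+\Delta_a^c(J,T)\leq BT$. Suppose also that $\Phi_a^b$,
$\Phi_b^c$, and $\Phi_c^b$, evaluated at $(J;t,T)$, are at least $2\gamma t$
for $\tau T\leq t\leq T$. Then
\[
\Delta_a^b(J-c,T)\leq\Delta_a^b(J,T)-\eps\gamma T/10.
\]
\end{lemma}

\begin{proof}
Put $\Sigma=[\Lambda_J]_T$. We claim that the $P_v$, $v\in J$, remain
independent over $\Sigma$. Take successive copies $P'_v$ of $P_v$ over
$\Sigma$. Each is close to $e_v$ and within $O(R^{-T})$ of $\Lambda_J$, so
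together they determine $\Sigma$. Therefore
\[
\delta(\Sigma)+\sum_v\delta(P_v\mid\Sigma)=\delta(P'_J)\leq\sum_v\delta(P_v)
=\delta(\Sigma)+\delta(P_J\mid\Sigma),
\]
which proves the claim.

Work over $(\Sigma,P_{J-a-b-c})$. Project to the coordinates in $J$, take the
quotient by the images of the vectors $P_{J-a-b-c}$, and projectivize. Then
$P_a,P_b,P_c$ become the vertices of a uniformly nondegenerate triangle in a
plane. Let $A$ be the first vertex, and let $l_1,l_2$ join it to the second
and the third. For $t\leq T$, the $t$-cells of $A,l_1,l_2$ carry the same
information as those of $\Lambda_{J-b-c},\Lambda_{J-c},\Lambda_{J-b}$.

By the claim, $[l_1]_T$ and $[l_2]_T$ are independent over $[A]_T$, and
\[
H_T(A)=h_a(J-b-c,T)-h_a(J,T)=\Delta_a^b(J,T)+\Delta_a^c(J-b,T)\leq BT.
\]
The three lower bounds needed in Lemma~\ref{lem:planar} follow from those on
$\Phi$, which involve more conditioning. For the same reason,
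\[
H_T(A\mid[l_1]_T)\geq\Delta_a^b(J-c,T),\qquad
H_T(A\mid[l_2]_T)\geq\Delta_a^c(J-b,T).
\]
By Lemma~\ref{lem:planar}, the sum of the two left sides is at most
$H_T(A)-\eps\gamma T/10$.
\end{proof}

\begin{lemma}\label{lem:half}
There is a set $J_0\subset Y$ containing $a_0$ such that
\begin{equation}\label{eq:half}
\sum_{c\in J_0-a_0}\Delta_{a_0}^c(\{a_0,c\},t_1)\geq
\frac12\sum_{c\in Y-a_0}\Delta_{a_0}^c(\{a_0,c\},t_1)
\end{equation}
and, whenever $a\in J\subset J_0$ and $T\in\cG$,
\begin{equation}\label{eq:influence}
\sum_{c\in J-a}\Delta_a^c(J,T)\leq21L\,\big(h_a(J,T)+2T\big).
\end{equation}
\end{lemma}

\begin{proof}
Include each element of $Y-a_0$ in $J_0$ independently with probability
$1/2$. By symmetry, \eqref{eq:half} has probability at least $1/2$.

Fix $a$ and $T$. For $U\subset Y\setminus\{a,a_0\}$ and $c\in U$, put
\[
z_c(U)=\frac{\Delta_a^c(J,T)}{h_a(J-c,T)+T},\qquad J=U\cup\{a,a_0\}.
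\]
By \eqref{eq:mono}, $z_c(U)\in[0,1]$ is nondecreasing in $U$. Adding the
missing elements to $J$ one at a time shows that
\[
\sum_{c\notin U}z_c(U+c)\leq1.
\]
Let $p=2L$. Apply this inequality to $U\cup U'$, where $U'$ contains each
element with probability $1-1/p$. The set $U'$ avoids $c$ and contains a
given set of fewer than $p$ other elements with probability at least
$1/(ep)$. Taking expectations gives
\[
\sum_{c\notin U}\ \max_{|V|<p}z_c((U\cup V)+c)\leq ep.
\]
Now let $U$ be uniformly random. With sums over distinct $c_1,\ldots,c_p$,
\[
\E\sum_{c_i\in U}\prod_iz_{c_i}(U)
=\E\sum_{c_i\notin U}\prod_iz_{c_i}(U\cup\{c_1,\ldots,c_p\})\leq(ep)^p.
\]
If $\sum_{c\in U}z_c(U)\geq10p$, the sum on the left is at least $(9p)^p$.
This event therefore has probability at most $(e/9)^p\leq N^{-3}$.

There are at most $N^2$ pairs $(a,T)$, so some $J_0$ satisfying
\eqref{eq:half} avoids all these events. The ratio corresponding to $c=a_0$
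is at most $1$. Since all the ratios are monotone in $J$, we obtain
\eqref{eq:influence}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:radial}]
Put $w(j)=1+\log j$. We shall prove that
\begin{equation}\label{eq:thin}
h_a(J,t)\geq\phi(t)-w(|J|)\,\omega(t)\qquad
(a\in J\subset J_0,\ 0\leq t\leq1).
\end{equation}
This suffices. Indeed, a vector is determined by its direction together with
its class modulo a transverse line. So the $c$th term in the proposition is
at most $\Delta_{a_0}^c(\{a_0,c\},t_1)+O(\zeta)$. By \eqref{eq:half} and
\eqref{eq:mono}, their sum is at most
$2h_{a_0}(\{a_0\},t_1)-2h_{a_0}(J_0,t_1)+O(\zeta)$, and \eqref{eq:thin}
gives the result.

\smallskip
\emph{Step 1: an extremal flat.}
Suppose that \eqref{eq:thin} fails. Let $\Theta>1$ be the maximum of
\[
\frac{\phi(t)-h_a(J,t)}{w(|J|)\,\omega(t)}.
\]
It is attained at some $(a,J,T^*)$ with $T^*\geq t_0$. Put $j=|J|$. By (a),
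\[
h_a(J,T^*)\geq\phi(T^*)-(j+\varrho L^{-22})T^*-O(\zeta),
\]
and so $j\geq\sigma/2$. Let $T$ be the largest element of $\cG$ not exceeding
$T^*$, and choose $T_1\in\cG\cap[(1-\eps/4)T,(1-\eps/8)T]$. Put
\[
\Psi(t)=\phi(t)-\Theta w(j)\omega(t),\qquad D=\Theta\omega(T)\geq\sigma T,
\qquad\eta=L^{-12}.
\]
Then
\begin{equation}\label{eq:start}
h_a(J,T)\leq\Psi(T^*)\leq\Psi(T)+\varrho(T^*-T)\leq\Psi(T)+\eta D/2.
\end{equation}

Let $b\in J'\subset J$, $C\subset J'-b$, and $0\leq t\leq T'\leq T$. The
maximality of $\Theta$ and the concavity of $\omega$ give
\begin{equation}\label{eq:smaller}
h_b(J'\setminus C,t)\geq\Psi(t)+\frac{|C|}j\,\frac tT\,D.
\end{equation}
Since $t^{1-\theta}+(T'-t)^{1-\theta}\leq(1+\theta)(T')^{1-\theta}$, we also
have
\begin{equation}\label{eq:subadd}
\Psi(t)+\Psi(T'-t)\geq\Psi(T')-2\theta w(j)D\geq\Psi(T')-\eta D.
\end{equation}

Call $J'\subset J$ \emph{admissible} if $a\in J'$, $|J'|\geq0.99j$, and
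$h_a(J',T)\leq\Psi(T)+\eta D$. Fix such a set in Steps 2--4. Call $b\in J'$
\emph{tight} if $h_b(J',T')\leq\Psi(T')+2\eta D$ for some $T'\in[T_1,T]$. In
particular, $a$ is tight.

\smallskip
\emph{Step 2: all but $j/50$ elements are tight.}
Otherwise let $C$ be the set of elements that are not tight. Apply
Lemma~\ref{lem:kaufman} with $t=0$, followed by \eqref{eq:smaller} and
\eqref{eq:subadd}. We find $b\in C$ and $t'$ with
\[
h_b(J',T-t')+\frac{t'D}{50T}\leq\Psi(T-t')+2\eta D.
\]
Since $h_b(J',\cdot)\geq\Psi$, this forces $t'\leq100\eta T$. So $b$ is
tight, a contradiction.

\smallskip
\emph{Step 3: a tight element is spread out in most directions.}
Put $\tau=L^{-11}$ and $\gamma=\eps\sigma/(16j)\leq\eps/8$. We claim that if
$b$ is tight, then all but $j/50$ elements $c\in J'-b$ satisfy
\begin{equation}\label{eq:spread}
\Phi_b^c(J';t,T_1)\geq2\gamma t\qquad(\tau T_1\leq t\leq T_1).
\end{equation}
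Fix $t=2^{-i}T_1\geq\tau T_1/2$ with $i\geq0$. Let $C$ be the set of $c$ with
$\Phi_b^c(J';t,T_1)<Dt/(2jT)$, and suppose it is nonempty. Apply
Lemma~\ref{lem:kaufman} to $b$ at a scale $T'$ where $b$ is tight. With
\eqref{eq:smaller} and \eqref{eq:subadd}, this gives
\[
\frac{|C|Dt}{2jT}\geq\Phi_b^C(J';t,T')\geq\frac{|C|Dt}{jT}-3\eta D.
\]
Hence $|C|=O(j/L)$. There are $O(\log L)$ values of $i$. Outside the union of
the corresponding sets $C$, we have $\Phi_b^c(J';t,T_1)\geq\sigma t/(4j)$
throughout $[\tau T_1,T_1]$. This proves the claim.

\smallskip
\emph{Step 4: removing one element.}
We have $h_a(J',T_1)\leq h_a(J',T)\leq\kappa T$. By \eqref{eq:influence},
\begin{equation}\label{eq:potential}
\sum_{b\in J'-a}\Delta_a^b(J',t)\leq42L\varrho T\qquad(t=T,\ T_1).
\end{equation}
By Steps 2 and 3 and Markov's inequality, there is a set $J''\subset J'-a$ of
at least $0.9j$ tight elements $b$ with two further properties. First,
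$\Phi_a^b$ satisfies the bound in \eqref{eq:spread}. Second, both
$\Delta_a^b(J',T)$ and $\Delta_a^b(J',T_1)$ are $O(L\varrho T/j)$. In
addition, \eqref{eq:rank} gives
\[
\Delta_a^b(J',T_1)\leq(1-\eps)T+O(\zeta)\leq(1-\eps/2)T_1.
\]

By Step 3 and averaging, there is $c\in J''$ such that both $\Phi_b^c$ and
$\Phi_c^b$ satisfy the bound in \eqref{eq:spread} for at least $j/2$ elements
$b\in J''$. For these $b$, apply Lemma~\ref{lem:three} at scale $T_1$ with
$B=\min\{2-\eps,C'L\varrho/j\}$, where $C'$ is a large absolute constant.
This is allowed because $\gamma/B\gtrsim L^{-10}$. Using \eqref{eq:mono} for
the other $b$, we obtain
\begin{equation}\label{eq:drop}
\sum_{b\in J'-a-c}\Delta_a^b(J'-c,T_1)\leq
\sum_{b\in J'-a}\Delta_a^b(J',T_1)-\frac{\eps^2}{400}\,\sigma T,
\end{equation}
while
\[
h_a(J'-c,T)\leq h_a(J',T)+O(L^{10}T).
\]

\smallskip
\emph{Step 5: iteration.}
Start from $J$, and repeat Step 4 as long as the set is admissible. By
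\eqref{eq:potential} and \eqref{eq:drop}, there can be only
$O(L\varrho/\sigma)=O(L^{10})$ removals. This is fewer than $j/100$.
Altogether they raise $h_a(\cdot,T)$ by $O(L^{20}T)$, whereas
$\eta D/2\geq L^{21}T/2$. In view of \eqref{eq:start}, the set never stops
being admissible. This contradiction proves \eqref{eq:thin}.
\end{proof}

\section{Rows over a large base}\label{sec:rows}

Assume \eqref{eq:s}, and put $t_*=\zeta/(3n_0)$ and $\lambda=t_*/(5d)$. Fix a
constant $C_0$.

\begin{definition}\label{def:regular}
A \emph{regular system at scale $R$} consists of the uniform probability
measures $\mu_1,\ldots,\mu_N$ on sets $E_j\subset B(0,2)\subset\R^d$, with
$|E_j|\leq R^{C_0}$, such that for $1/R\leq u\leq1$:
\begin{enumerate}
\item[(i)] $\mu_j(B(x,u))\leq R^{t_*}u^s$ for all $x$;
\item[(ii)] $\mu_j\{|f|\leq u\max_{E_j}|f|\}\leq C_0u^\lambda$ for every
linear functional $f\neq0$;
\item[(iii)] $|\det(x_i\cdot x'_j)_{i\in J,j\in J'}|\geq1/C_0$ whenever
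$x_i,x_i'\in E_i$ and $J,J'\subset\{1,\ldots,N\}$ have equal size.
\end{enumerate}
We call $j$ the \emph{label} of a point chosen from $E_j$.
\end{definition}

\begin{proposition}\label{prop:rows}
There is $\eta=\eta(d,N,s,C_0)>0$ such that, for large dyadic $R$, the labels
of any regular system can be partitioned into sets $F,Q,M$, with
$|Q|=L^{42}$ and $|M|=3$, having the following property.

Fix $a\in M$. Sample independently one point for each label in $F$, a family
$Z_0$ consisting of $m$ points for each label in $Q$, and a point $x$ with
label $a$. With probability at least $1-R^{-\eta}$, the dyadic $1/R$-cube
containing $K_F(x,Z_0)\in\R^{n_0}$ has mass at most $R^{-(1-6\eps)n_0}$ for
the image of $\mu_a$ under $K_F(\cdot,Z_0)$.
\end{proposition}

Here $K_F$ is formed from the sampled points with labels in $F$. The proof
occupies the rest of this section.

\subsection{Choice of the labels}
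For a list $\mathbf j=(j_1,\ldots,j_p)$ of labels, put
\[
v_t(\mathbf j)=\max_{y_i\in E_{j_i}}\log_R
\det\Big(I+R^{2t}\sum_iy_iy_i^T\Big).
\]
Let $q=\lfloor s/(10L^{49})\rfloor$, and write $qS$ for the list in which
each label of $S$ occurs $q$ times. Let $\mathcal D$ consist of $t_*$ and the
powers of $2$ in $[t_0/4,1]$.

Start with $S=\{1,\ldots,N\}$. As long as there are $j\in S$ and
$t\in\mathcal D$ with $v_t(qS)-v_t(q(S-j))>qt$, delete $j$ from $S$. The
function $v_t(qS)$ is monotone in $S$ and lies in $[0,3dt]$ for large $R$. So
at most $3d|\mathcal D|/q\leq N/2$ labels are deleted, by \eqref{eq:s}. The
final set satisfies
\begin{equation}\label{eq:core}
v_t(qS)-v_t(q(S-j))\leq qt\qquad(j\in S,\ t\in\mathcal D).
\end{equation}
Choose any disjoint $Q,M\subset S$ of the required sizes, and let $F$ consist
of all the other labels in $\{1,\ldots,N\}$.

Suppose that the proposition fails. Then along a sequence of systems with
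$R\to\infty$, the exceptional event for this partition has probability
$R^{-o(1)}$. Pass to an ultraproduct, in which $S,Q,M,a$ are fixed, and
choose a generic point $\cX_0$ of the exceptional event. Adjoin generic
points for the other two labels of $M$. Thus $\cX_0$ consists of $Z_0$ and of
points $X_j$, $j\notin Q$. It is a \emph{generic family}, meaning that each
member is generic in its set $E_j$ over all the others. There are at most
$R^{(1-6\eps)n_0}$ heavy cubes, so
\begin{equation}\label{eq:contra}
H_1\big(K_F(X_a,Z_0)\mid X_F,Z_0\big)\leq(1-6\eps)n_0.
\end{equation}

For each $j\in S\setminus Q$, adjoin a copy $X_j'$ of $X_j$ over
$\cX_0-X_j$. The result is a generic family $\cX$ with $|\cX|\leq3N$.

\subsection{Inner products carry information}
For $x\in\cX$, and $y\in S\setminus Q$ different from the label of $x$, put
\[
\alpha_{x,y}(t)=H_t\Big(x\cdot X_y\ \Big|\ \cX-x,\
\big([x\cdot w]_{2n_0t}\big)_{w\in\cX\setminus\{x,X_y\}}\Big)\in[0,t].
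\]
For $y\in Q$ we use the same definition, taking for $X_y$ any one of the
points with label $y$. We set $\alpha_{x,y}=0$ when $y$ is the label of $x$.

\begin{lemma}\label{lem:fuel}
If $x\in\cX$ has label $j\in S$ and $t\in\mathcal D$, then
$\sum_{y\in S}\alpha_{x,y}(t)\geq L^{49}t$.
\end{lemma}

\begin{proof}
On a generic family, the absolute value of a fixed multilinear form is at
least $R^{-o(1)}$ times its maximum over the relevant sets $E_i$. To see
this, start from a definable maximizer and replace its points one at a time,
using Definition~\ref{def:regular}(ii). By the Cauchy--Binet formula,
\[
\det\Big(I+R^{2t}\sum_iy_iy_i^T\Big)
=\sum_JR^{2t|J|}\Big|\bigwedge_{i\in J}y_i\Big|^2.
\]
So every generic family attains the maximum defining $v_t$, up to $o(1)$.

By \eqref{eq:core}, there is $i<q$ such that the $(i+1)$st occurrence of $j$
appended to $q(S-j)$ raises $v_t$ by at most $t$. Let $\mathcal W$ consist of
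$q$ copies of $X_y$ over $\cX-X_y$ for each $y\in S-j$, together with $i$
copies of $x$ over $\cX-x$. Then $\cX\cup\mathcal W$ is a generic family.
Hence
\[
x^TA^{-1}x\leq R^{t+o(1)},\qquad\text{where }
A=R^{-2t}I+\sum_{w\in\mathcal W}ww^T.
\]
Suppose that a bounded point $x'$ satisfies the same bound and has the same
cells $[x'\cdot w]_t$, $w\in\mathcal W$. Then $u=x-x'$ satisfies
\[
|u|^2\leq(u^TAu)^{1/2}(u^TA^{-1}u)^{1/2}\leq R^{-t+t/2+o(1)}.
\]
These cells therefore determine $[x]_{t/4}$ over $\mathcal W$. By
Definition~\ref{def:regular}(i), their joint dimension over
$(\cX-x)\cup\mathcal W$ is at least $st/4-t_*\geq st/5$.

On the other hand, the cells $[x\cdot w]_{2n_0t}$ with $w\in\cX-x$ have joint
dimension at most $6Nn_0t$. Given these, each copy $w$ of $X_y$ contributes
at most $\alpha_{x,y}(t)$, because it has the same type as $X_y$ over
$\cX-X_y$. Thus
\[
st/5\leq6Nn_0t+qt+q\sum_y\alpha_{x,y}(t).
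\]
Since $6Nn_0+q\leq s/10$ by \eqref{eq:s}, the lemma follows.
\end{proof}

Call $y$ a \emph{neighbor} of $x$ if $\alpha_{x,y}(t_*)>0$. The next lemma
verifies hypothesis (b) of Proposition~\ref{prop:radial}.

\begin{lemma}\label{lem:minors}
Let $F'\subset F$ contain at least $2n_0$ neighbors of every point of $\cX$
with label in $S$. Let $Z$ be either $Z_0$ or a set of points $X_j$ with
$j\in F\setminus F'$. Let $\mathcal Y\subset\cX\setminus Z$ consist of points
with distinct labels in $S\setminus(F'\cup Q)$, with
$|\mathcal Y|+\varrho\leq|Z|$. Adjoin to $\mathcal Y$ a total of $\varrho$
copies of some $x\in\mathcal Y$ over $\cX-x$. Then the rows
$K_{F'}(\cdot,Z)$ of all these points have an exterior product of norm at
least $R^{-\zeta}$.
\end{lemma}

\begin{proof}
Consider the matrix of inner products whose rows correspond to $X_{F'}$,
$\mathcal Y$, and the copies, and whose columns correspond to $X_{F'}$ and
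$Z$. Call the copies and the points of $Z_0$ \emph{extra}. There are at most
$2n_0$ extra points.

We claim that a square minor involving $i$ extra points has absolute value at
least $R^{-it_*-o(1)}$, provided that each of its extra points has at least
$i$ neighbors in $F'$ on the opposite side. For $i=0$ this is
Definition~\ref{def:regular}(iii). For $i>0$, expand along an extra point
$w$, choosing a row if there is one. Let $y$ be a neighbor of $w$ on the
opposite side. By induction, the cofactor of $w\cdot X_y$ has absolute value
at least $R^{-(i-1)t_*-o(1)}$. Suppose the minor were smaller than
$R^{-it_*}$. Then the other points, together with the $2n_0t_*$-cells of the
other entries involving $w$, would determine $[w\cdot X_y]_{t_*}$. Since the
whole family is generic, this contradicts $\alpha_{w,y}(t_*)>0$.

Apply the claim to a maximal minor containing all the columns in $X_{F'}$,
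and divide by the Gram determinant of $X_{F'}$. The quotient is a maximal
minor of the matrix of rows $K_{F'}(\cdot,Z)$. Finally, $2n_0t_*<\zeta$.
\end{proof}

\subsection{Adding the base vertices in random order}
Let $U=S\setminus(Q\cup M)$, so that $|U|\geq N/3$. Order $U$ uniformly at
random. Let $U_\ell$ be the set of the last $\ell$ labels, and put
$F_\ell=F\setminus U_\ell$. The base $F_\ell$ grows as $\ell$ decreases. In
this subsection, probabilities refer only to the order. For
$x\in U_\ell\cup M$, put
\[
g_x(\ell,Z,t)=H_t\big(K_{F_\ell}(X_x',Z)\mid\cX_0\big).
\]
If $X_x\notin Z$, this also equals
$H_t(K_{F_\ell}(X_x,Z)\mid X_{F_\ell},Z)$.

Suppose that $F_{\ell-1}=F_\ell+y$, where $y\neq x$ and $X_y\notin Z$. Write
$P_x=K_{F_\ell}(X'_x,Z)$ and $P_y=K_{F_\ell}(X_y,Z)$. Then $|P_y|\gtrsim1$ by
Definition~\ref{def:regular}(iii). By \eqref{eq:schur}, the new row
determines $P_x\bmod\R P_y$, and together with $P_x$ it determines
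$K_{F_\ell}(X'_x,X_y)$. Therefore
\begin{equation}\label{eq:step}
g_x(\ell-1,Z,t)\geq g_x(\ell,Z,t)-\mathrm{loss}_y+\mathrm{gain}_y,
\end{equation}
where
\[
\mathrm{loss}_y=H_t\big(P_x\mid X_{F_\ell},Z,P_y,[P_x\bmod\R P_y]_t\big),
\qquad
\mathrm{gain}_y=g_x(\ell,Z+X_y,t)-g_x(\ell,Z,t).
\]
Both quantities lie in $[0,t]$.

We shall transfer information through smaller and smaller sets of columns,
ending with $Z_0$. Put $\ell_0=\lfloor\eps n_0\rfloor$, and for $i\geq1$ put
\[
n_i=L^{3i}n_0,\qquad\ell_i=2n_i,\qquad Z_i=\{X_y:y\in U_{n_i}\}.
\]
Let $k$ be the largest integer with $\ell_{k+1}\leq|U|/2$. Then $1\leq k<L$
and $n_k\geq|U|/(4L^6)$.

By Lemma~\ref{lem:fuel}, $\sum_{y\in U}\alpha_{x,y}(t)\geq L^{49}t/2$ for
$t\in\mathcal D$ and all $x\in\cX$ with label in $S$. The Chernoff bound for
sampling without replacement shows that, with probability at least $1-1/N$,
every such $x$ has the following two properties. It has at least $2n_0$
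neighbors in $F_{\ell_{k+1}}$, and
$\sum_{y\in U_{n_k}}\alpha_{x,y}(t)\geq2\varrho t$ for all $t\in\mathcal D$.
The second property and the chain rule give
\begin{equation}\label{eq:initial}
g_x(\ell_{k+1},Z_k,t)\geq\varrho t\qquad
(x\in U_{\ell_{k+1}}\cup M,\ t\in\cG).
\end{equation}
Here we used that, once the inner products with the base are known, the row
determines the inner products with $Z_k$.

\begin{lemma}\label{lem:transfer}
For $0\leq i\leq k$, put
\[
\kappa^{(i)}=(1-\eps)\varrho-5(k-i+1)\varrho L^{-3/2},\qquad
\beta^{(i)}=\varrho t_0^\theta\exp\big(C_2(k-i+1)L^7\big),
\]
where $C_2$ is a suitable absolute constant. With positive probability,
\begin{equation}\label{eq:phase}
g_x(\ell,Z_i,t)\geq\kappa^{(i)}t-\beta^{(i)}t^{1-\theta}
\end{equation}
for all $0\leq i\leq k$, $\ell_i\leq\ell\leq\ell_{i+1}$,
$x\in U_\ell\cup M$, and $t\in\cG$.
\end{lemma}

\begin{proof}
We treat $i=k,k-1,\ldots,0$ in turn. Fix $i$, and write $Z=Z_i$ and $n=n_i$.
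We define numbers $\kappa_\ell,\beta_\ell$, and let $\phi_\ell,\omega_\ell$
be the corresponding functions \eqref{eq:gauge}.

If $i=k$, start at $\ell=\ell_{k+1}$ with $\kappa_\ell=(1-\eps)\varrho$ and
$\beta_\ell=\varrho t_0^\theta$. If $i<k$, start at $\ell=\ell_{i+2}$ with
$\kappa_\ell=-\sigma$ and $\beta_\ell=\beta^{(i+1)}$. Continue down to
$\ell_i$ by the rule
\[
\kappa_{\ell-1}=\kappa_\ell+d_\ell-\frac{C_1L\sigma}n,\qquad
\beta_{\ell-1}=\Big(1+\frac{C_1L}n\Big)\beta_\ell.
\]
Here $C_1$ is a large absolute constant,
$d_\ell=(\kappa^{(i+1)}-\kappa_\ell)/(2\ell)$ for $\ell>\ell_{i+1}$, and
$d_\ell=0$ otherwise. Note that $0\leq d_\ell\leq1$ and
$\kappa_\ell\leq(1-\eps)\varrho$.

There are at most $2L^6n$ steps. Hence $\beta_\ell\leq\beta^{(i)}$ with
$C_2=2C_1$, and the terms $C_1L\sigma/n$ add up to $O(L^{40})$. For $i<k$ we
also have
\[
\prod_{\ell_{i+1}<\ell\leq\ell_{i+2}}\Big(1-\frac1{2\ell}\Big)\leq2L^{-3/2}.
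\]
It follows that $\kappa_\ell\geq\kappa^{(i)}$ for
$\ell_i\leq\ell\leq\ell_{i+1}$. So it is enough to keep all the quantities
\[
u_\ell=u_\ell(x,t)=\frac{g_x(\ell,Z,t)-\phi_\ell(t)}t
\]
nonnegative. They start at values at least $\sigma$; when $i=k$ this follows
from \eqref{eq:initial}.

Reveal the set $Z$ first, and then reveal the order one label at a time. We
work on the event that the neighbor condition holds and, when $i=k$, that
\eqref{eq:initial} holds. This event is known at the starting time. Stop as
soon as some $u_\ell(x,t)$ is negative. While $\ell>\ell_{i+1}$, stop also if
\begin{equation}\label{eq:pool}
g_x(\ell,X_{U_\ell},t)\geq\kappa^{(i+1)}t-\beta^{(i+1)}t^{1-\theta}
\end{equation}
fails for some $x,t$. Since $Z_{i+1}\subset X_{U_\ell}$, the second kind of
stop occurs only if \eqref{eq:phase} fails for $i+1$.

Fix $x$ and $t$, and consider a step before the stop. If the next label is
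$x$, we no longer follow $x$, and we interpret $e^{-u}$ as zero from then on.
Otherwise the next label $y$ is uniform among the labels of $U_\ell-x$ whose
points are not in $Z$. There are at least $\eps n/2$ such labels. Split them
into as few groups as possible of size at most $\eps n/3$. By
Lemma~\ref{lem:minors}, Proposition~\ref{prop:radial} applies, over
$(X_{F_\ell},Z)$, to $P_x$ together with the rows of any one group. If
$u_\ell\leq2\sigma$, it gives
\[
\E\,\mathrm{loss}_y=O\big(L\omega_\ell(t)/n\big).
\]
For $\ell>\ell_{i+1}$, subadditivity shows that the sum of the gains over all
possible $y$ is at least $g_x(\ell,X_{U_\ell},t)-g_x(\ell,Z,t)-t$. So, again
for $u_\ell\leq2\sigma$, inequality \eqref{eq:pool} gives
\[
\E\,\mathrm{gain}_y\geq2d_\ell t-3\sigma t/n.
\]
This last bound is trivial when $\ell\leq\ell_{i+1}$.

We have $\phi_{\ell-1}(t)-\phi_\ell(t)=d_\ell t-C_1L\omega_\ell(t)/n$. Also
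$e^{p-p'}\leq1+2p-p'/2$ for $p,p'\in[0,1]$. Thus, if $u_\ell\leq2\sigma$ and
$C_1$ is large enough, \eqref{eq:step} yields
\[
\E\,e^{-u_{\ell-1}}\leq e^{-u_\ell}\exp\Big(d_\ell
-\frac{C_1L\omega_\ell(t)}{nt}+\frac{2\,\E\,\mathrm{loss}_y}t
-\frac{\E\,\mathrm{gain}_y}{2t}\Big)\leq e^{-u_\ell}.
\]
If $u_\ell>2\sigma$, then $u_{\ell-1}\geq u_\ell-2\geq\sigma$. In both cases
$\E\,e^{-u_{\ell-1}}\leq e^{-u_\ell}+e^{-\sigma}$.

At the stopping time, $\E\,e^{-u}$ is therefore at most $(N+1)e^{-\sigma}$.
By Markov's inequality and a union bound over $x$ and $t$, a stop of the
first kind has probability at most $N^2(N+1)e^{-\sigma}\leq1/N$. Summing over
$i$, we find that the total probability of failure is at most $(k+2)/N<1$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:rows}]
Choose an order for which \eqref{eq:phase} holds. We have
$\kappa^{(0)}\geq(1-3\eps)n_0$, and $\beta^{(0)}\leq1$ because
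$t_0^\theta=2^{-L^9}$. Hence $g_a(\ell_0,Z_0,1)\geq(1-3\eps)n_0-1$. By
\eqref{eq:step}, each of the last $\ell_0\leq\eps n_0$ steps loses at most
$1$. Thus $g_a(0,Z_0,1)\geq(1-5\eps)n_0$, contradicting \eqref{eq:contra}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:ac}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac}]
We may assume that $\supp\nu\subset B(0,1)$, and we may replace the volume by
the Gram determinant $W=\det(x_i\cdot x_j)_{i,j\leq N}$.

For $\nu^N$-almost every tuple, all square minors of the Gram matrix are
nonzero. Indeed, the points indexing the columns of a minor are almost surely
linearly independent, so the rows indexed by those same points are
independent. Each remaining row almost surely avoids the span of the earlier
rows, by irreducibility. By a countable covering, it suffices to treat
$\nu_1\times\cdots\times\nu_N$, where the $\nu_j$ are normalized restrictions
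of $\nu$ to small balls, and Definition~\ref{def:regular}(iii) holds on
neighborhoods of these balls.

We shall find $\eta'>0$ such that
\begin{equation}\label{eq:goal}
\Big|\int g(W)\,d\nu_1\cdots d\nu_N\Big|\lesssim R^{-\eta'}
\end{equation}
for all large dyadic $R$ and all test functions $g$ at scale $R$. By duality,
the Littlewood--Paley pieces of the image measure are then summable in $L^1$,
which proves the theorem.

\smallskip
\emph{Step 1: reduction to regular systems.}
Convolve each $\nu_j$ with the uniform measure on $B(0,R^{-2})$. This changes
\eqref{eq:goal} negligibly and makes the density $O(R^{2d})$.

We remove pieces from this measure until the remaining part $\nu'$ has mass
less than $R^{-\lambda}$. At each stage, choose an origin-symmetric convex
body $K\subset B(0,2)$ that maximizes $\nu'(K)/|K|^\lambda$ up to a factor
$2$, and remove $\nu'|_K$. Then
\[
\nu'(K)\gtrsim R^{-\lambda}|K|^\lambda
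\gtrsim R^{-\lambda}\big(R^{-2d}\nu'(K)\big)^\lambda,
\]
so $\nu'(K)\geq R^{-4d\lambda}$. Thus the process terminates, and the
normalized piece satisfies Definition~\ref{def:regular}(i). The slab
$K\cap\{|f|\leq u\sup_K|f|\}$ has volume at most $du|K|$. By near-maximality,
its relative mass is at most $2(du)^\lambda$, which gives (ii).

The body $K$ contains a ball of radius $\gtrsim R^{-3d}$ about the origin. We
can therefore round positions and masses to a sufficiently high power of
$1/R$, and so replace each piece by the uniform measure on a set of
$R^{O(1)}$ points while keeping (i)--(iii). It now suffices to prove
\eqref{eq:goal} for a regular system $\mu_1,\ldots,\mu_N$.

\smallskip
\emph{Step 2: duplicating the vertices in $Q$.}
Take $F,Q,M$ from Proposition~\ref{prop:rows}, and write $x_1,x_2,x_3$ for
the vertices with labels in $M$. Since $m$ is even, H\"older's inequality
gives
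\[
|\E\,g(W)|^m\leq\E\prod_{i=1}^mg(W_i).
\]
Here $W_i$ is formed with the $i$th of $m$ independent samples $Q_i$ of the
vertices with labels in $Q$. Together these samples make up $Z_0$.

Fix the vertices in $F$ and $Z_0$. Restrict the law of each $x_a$ to the
points whose cubes satisfy the bound in Proposition~\ref{prop:rows}. On
average this costs $O(R^{-\eta})$. Let $\pi_i(x)\in\R^{L^{42}}$ be the
projection of $x$ onto the orthogonal complement of $\operatorname{span}F$ in
$\operatorname{span}(F,Q_i)$, in orthonormal coordinates. By (iii), the
vector $\pi(x)=(\pi_1(x),\ldots,\pi_m(x))$ is a bi-Lipschitz linear image of
$K_F(x,Z_0)$. So the restricted measures satisfy
\begin{equation}\label{eq:density}
\pi_\#\mu_a\big(B(\cdot,1/R)\big)\lesssim R^{6\eps n_0}R^{-n_0}.
\end{equation}
Moreover,
\[
W_i=z_i\det\big(K_F(x_a,x_b)-\pi_i(x_a)\cdot\pi_i(x_b)\big)_{a,b\leq3},
\]
where $z_i\sim1$ does not depend on $x_1,x_2,x_3$, and the diagonal entries
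are $\sim1$.

Split the range of each of the three off-diagonal quantities $K_F(x_a,x_b)$
into intervals of length $1/R$, and replace each quantity by the center of
its interval. The total error is $O(R^{-1/2})$. We obtain $O(R^3)$ terms of
the form
\[
\int f(x_1,x_2,x_3)\,\psi_{12}(x_1,x_2)\,\psi_{13}(x_1,x_3)\,
\psi_{23}(x_2,x_3).
\]
Here the $\psi_{ab}$ are indicator functions, and $f$ is $\prod_ig(W_i)$ with
those three quantities frozen. Three applications of the Cauchy--Schwarz
inequality, as for the box norms of \cite{Gowers}, bound the eighth power of
such a term by
\[
\mathcal B=\int\prod_{a,b,c\in\{0,1\}}f(x_1^a,x_2^b,x_3^c).
\]
The integral is over six points, each carrying its restricted measure. We
shall show that $\mathcal B\lesssim R^{-30}$. Since $3-30/8<0$, this proves
\eqref{eq:goal}.

\smallskip
\emph{Step 3: the bound for $\mathcal B$.}
The integrand equals $\prod_{i=1}^mf_i(\mathbf u_i,\mathbf p_i)$, where
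\[
f_i(\mathbf u,\mathbf p)=\chi(\mathbf u,\mathbf p)
\prod_{a,b,c}g\big(z_iD_{abc}(\mathbf u,\mathbf p)\big)
\]
for a fixed cutoff $\chi$. Each of the twelve coordinates of $\mathbf u_i$ is
a constant minus $\pi_i(x)\cdot\pi_i(x')$, for one pair $x,x'$ of the six
points. Each coordinate of $\mathbf p_i$ depends on a single point.

Apply Fourier inversion in the $12m$ variables $\mathbf u_i$. By
Lemma~\ref{lem:osc}, the frequencies with all coordinates at most
$R^{\tau_0}$ in size contribute
\[
O\big(R^{12m\tau_0-c_0m}\big)=O(R^{-30}).
\]

For the other frequencies, apply Fourier inversion in the $\mathbf p_i$ as
well. Frequencies larger than $R$ are negligible, and the rest have total
weight $O(R^{18m})$. In each term there is a pair $x,x'$ whose frequencies
$\xi_1,\ldots,\xi_m$ satisfy $R^{\tau_0}\leq\max|\xi_i|\leq R$. Fix the other
four points. What remains has the form
\[
\mathcal I=\iint\mathrm e(k\cdot\Xi k')\,\psi(k)\psi'(k')\,
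d\alpha(k)\,d\alpha'(k').
\]
Here $|\psi|,|\psi'|\leq1$, the measures $\alpha,\alpha'$ on $\R^{n_0}$
satisfy \eqref{eq:density}, and $\Xi$ multiplies the $i$th block of
coordinates by $-\xi_i$.

The inner integral $h(k)$, taken over $k'$, has spectrum in a ball of radius
$O(R)$. Let $\varphi$ be a fixed Schwartz function with compact spectrum and
$|\varphi|\geq1$ on $\supp\alpha$. Using \eqref{eq:density} first for
$\alpha$ and then for $\alpha'$, we get
\[
|\mathcal I|^2\lesssim R^{6\eps n_0}\int|h\varphi|^2\,dk
\lesssim R^{6\eps n_0}\,(\alpha'\times\alpha')
\{|\Xi(k'-k'')|\lesssim1\}
\lesssim R^{12\eps n_0-\tau_0L^{42}}=R^{-\tau_0L^{42}/2}.
\]
Since $L$ is large, these frequencies also contribute $O(R^{-30})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $C$ is large, the hypothesis cannot hold unless $r$ exceeds any prescribed
absolute constant. Choose $s$ strictly between the stated threshold and
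$\dimH(E)$, and take an $s$-Frostman measure with compact support in $E$. As
in \cite{BFIOP}, restrict it to an affine subspace of least dimension that
has positive mass. This gives an irreducible $s$-Frostman probability measure
$\mu$ on a space of dimension $d'$, with $r\leq d'\leq d$. If $d'\leq3r-4$,
then \cite[Theorem~1.1]{BFIOP} gives a positive-measure set of volumes with
only one free vertex. So assume that $d'\geq3r-3$.

Put $N=\lfloor r/(\log r)^{44}\rfloor$ and $k=r-N$. Since
$d'-k-1\geq d'/2\geq s/2$, Lemma~\ref{lem:anchor} applies with $s'=s/3$. It
gives points $a_0,\ldots,a_k\in E$ and an irreducible $s'$-Frostman measure
$\nu$ on $\Pi(\supp\mu)$. We have $L\leq2\log r$, so for large $r$
\[
s'\geq\frac{r-1}3\geq L^{43}N,\qquad
s'\geq\frac{C(\log r)^{120}d}{3r}\geq\frac{L^{73}d}N.
\]
By Theorem~\ref{thm:ac}, the values of
$\Vol_N(0,\Pi(x_1),\ldots,\Pi(x_N))$ with $x_i\in\supp\mu$ form a compact set
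of positive measure. Finally,
\[
\Vol_r(a_0,\ldots,a_k,x_1,\ldots,x_N)
=\frac{k!\,N!}{r!}\,\Vol_k(a_0,\ldots,a_k)\,
\Vol_N\big(0,\Pi(x_1),\ldots,\Pi(x_N)\big),
\]
and $\Vol_k(a_0,\ldots,a_k)>0$. This proves the theorem.
\end{proof}

\end{document}
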